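\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\BA}{B_{\mathcal{A},\mathcal{H}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[When is a blocker ideal radical?]
{When is a blocker ideal radical?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner, Peeva and Sidman showed that the radical of the blocker ideal of a
subspace arrangement $\cA$ is the vanishing ideal of the double blocker
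$\cA^{**}$. They asked for a combinatorial test that tells when the radical
can be omitted. We give a necessary and sufficient test for all invariant
arrangements in the reflection arrangements of types $B$ and $D$, and for their
analogues for the groups $G(r,1,n)$. In all these cases the vanishing ideal of
$\cA^{**}$ is generated by explicit products of linear forms, even when the test
fails. On the way we prove that the Specht ideals of the hyperoctahedral group
are radical. For arbitrary arrangements we find the optimal power of the
vanishing ideal that lies in the blocker ideal, and we show that no test in terms
of the intersection lattice exists.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $k$ be an infinite field, and let $\cA$ be an arrangement of
subspaces of $k^n$, each an intersection of members of a central hyperplane
arrangement $\cH$. Bj\"orner, Peeva and Sidman \cite{BPS} associate to these data
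a dual arrangement $\cA^*$, the blocker, and an ideal $\BA$ generated by products
of linear forms. They prove \cite[Theorem 3.3.4]{BPS} that
$$\rad(\BA)=I_{\cA^{**}}$$
over an algebraically closed field, where $I_{\cA^{**}}$ is the vanishing ideal of
the double blocker. In their main examples, which include the theorems of Li and
Li \cite{LL} and of Kleitman and Lov\'asz \cite{Lo}, the ideal $\BA$ is itself
radical. They ask for a combinatorial property that detects this.

For symmetric arrangements in the braid arrangement the answer is known. Their
blockers were determined by Bj\"orner and Hultman \cite{BH}. The blocker ideals
are sums of Specht ideals, and such sums are always radical by a theorem of Haiman
and Woo; see Murai, Ohsugi and Yanagawa \cite{MOY}. For other reflection
arrangements less is known. Sidman \cite{Si} transferred the two classical
theorems to the monomial groups by substituting powers of the variables. Debus,
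Moustrou, Riener and Verdure \cite{DMRV} found the inclusions and the zero sets of
the Specht ideals of type $B$, and conjectured that these ideals are radical.
Related inclusion posets are studied in \cite{DG} and \cite{NT}.
\smallskip

Our main result, Theorem \ref{thm: main}, answers the question of \cite{BPS} for
the remaining classical Weyl groups. Let $\cH$ be the reflection arrangement of
type $B_n$ or $D_n$, with $\operatorname{char}k\ne2$, and let $\cA$ be invariant
under the Weyl group. To each flat $X$ we attach a bipartition $\gamma(X)$ of $n$.
Then:
\begin{enumerate}
\item[(1)] $I_{\cA^{**}}$ is generated by $\BA$ and the Specht ideals $I_\delta$
that vanish on $\cA^{**}$. In particular, it is always generated by products of
linear forms.
\item[(2)] $\BA=I_{\cA^{**}}$ if and only if each such $\delta$ lies below
$\gamma(X)$ in the bidominance order for some $X\in\cA^*$.
\end{enumerate}
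Whether $I_\delta$ vanishes on $\cA^{**}$ is decided by comparing partial sums of
partitions. The same statements hold for $G(r,1,n)$-invariant arrangements in the
reflection arrangements of $G(r,1,n)$ and $G(r,r,n)$. In types $B$ and $D$ the test
is passed by the blocker of every single orbit of flats (Corollary
\ref{cor: orbit}). Unlike in type $A$, it can fail (Example \ref{ex: eight}).
\smallskip

In \S 3 we treat arbitrary arrangements. If $\cH$ has $p$ hyperplanes and rank
$\rho$, then $I_{\cA^{**}}^{\,p-\rho+1}\subseteq\BA$, and the exponent is optimal.
We also give two embeddings with the same lattice and the same antichain, only one
of which has a radical blocker ideal. So a combinatorial test can exist only for
restricted classes of arrangements.

In \S 4 we construct one basis of the polynomial ring that contains a basis of
every sum of Specht ideals of $G(r,1,n)$. It determines the radical of each Specht
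ideal and proves the radicality conjecture of \cite{DMRV}.

In \S 5 we write an invariant blocker as a union of arrangements that come from
type $A$. The basis lets us intersect their ideals, and the main theorem follows.
We do not treat the exceptional reflection groups, or arrangements that are
invariant only under a proper subgroup $G(r,p,n)$ with $r\ge3$. We make no claim
about Gr\"obner bases.

\section{Notation and conventions}

\noindent We write $S=k[x_1,\dots,x_n]$, $V(J)$ for the zero set in $k^n$ of an
ideal $J$, and $I(V)$ for the vanishing ideal of a set $V$. The union of the
members of $\cA$ is $V_\cA$, and $I_\cA=I(V_\cA)$.

A \emph{flat} is an intersection of a nonempty set of hyperplanes of $\cH$. For a
flat $X$, let $Q_X$ be the product of the linear forms of the hyperplanes of $\cH$
that contain $X$. The \emph{blocker} $\cC^*$ of a nonempty set $\cC$ of flats
consists of the flats $Y$ that are inclusion-maximal with the property that, for
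each $X\in\cC$, some hyperplane of $\cH$ contains both $X$ and $Y$. The
\emph{blocker ideal} is $\BA=(Q_X\mid X\in\cA^*)$. By looking at the smallest flat
through a point one sees that
\begin{equation}\label{eq: zeros}
V(Q_X\mid X\in\cC)=V_{\cC^*},\qquad\text{so that}\qquad V(\BA)=V_{\cA^{**}}.
\end{equation}
Also $\cC^{***}=\cC^*$; see \cite[\S\S 3.2--3.3]{BPS}.

For $C\subseteq[n]=\{1,\dots,n\}$ we put $x_C=\prod_{i\in C}x_i$, and $\Delta(x_C)$
is the Vandermonde determinant in the variables $x_i$, $i\in C$. Partitions are
compared in the dominance order. The symbol $[\,P\,]$ is $1$ if the statement $P$
holds and $0$ otherwise.

In \S 4 and \S 5 we fix $r\ge2$ and assume that $k$ contains $r$ distinct $r$-th
roots of unity. We put $y_i=x_i^r$. The group $G=G(r,1,n)$ permutes the variables
and multiplies them by $r$-th roots of unity. A polynomial is \emph{pure} if it is
homogeneous and of the form $x^\rho g(y)$ with $\rho\in\{0,\dots,r-1\}^n$. Every
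homogeneous $G$-stable subspace of $S$ is spanned by pure polynomials.

\section{Arbitrary arrangements}

In this section we show how far the theorem of \cite{BPS} can be sharpened with no
hypothesis on $\cH$.

\subsection{The optimal exponent}

The following deletion argument is in the spirit of the approximation method of
Derksen and Sidman \cite{DS}.

\begin{thm}\label{thm: exponent}
If $\cH$ has $p$ hyperplanes and rank $\rho$, then
$$I_{\cA^{**}}^{\,p-\rho+1}\subseteq\BA\subseteq I_{\cA^{**}}.$$
The exponent is best possible for every value of $p-\rho$.
\end{thm}

\begin{proof}
Let $J$ be any ideal generated by squarefree products of linear forms
$\ell_1,\dots,\ell_p$ of rank $p-\nu$, and let $I=I(V(J))$. By \eqref{eq: zeros} it
suffices to prove $I^{\nu+1}\subseteq J$. We use induction on $\nu$. If $\nu=0$,
then $J$ is a squarefree monomial ideal in suitable coordinates, and $J=I$.

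Let $\nu>0$, and let $\mathfrak m$ be generated by those $\ell_i$ that lie in the
span of the others. The remaining forms are independent modulo $\mathfrak m$.
Hence $J+\mathfrak m$ is the vanishing ideal of its zero set, and
$I\subseteq J+\mathfrak m$. Let $\ell_i$ be one of the generators of $\mathfrak m$,
and form $J'$ by deleting the factor $\ell_i$ from every generator of $J$ in which
it occurs. Then $V(J')\subseteq V(J)$, so $I^\nu\subseteq J'$ by induction. Thus
$\ell_iI^\nu\subseteq J$, and $I^{\nu+1}\subseteq(J+\mathfrak m)I^\nu\subseteq J$.

For sharpness we extend Kozlov's example \cite[Example 4.2.2]{BPS}. Take
coordinates $x,w_0,\dots,w_\nu$. Let $\cH$ be given by the forms $w_i$ and $x+w_i$,
so that $p-\rho=\nu$, and let $\cA$ consist of the subspaces $x=w_i=0$. The members
of $\cA^*$ arise by choosing one form from each pair. Hence $\BA=\prod_i(x,w_i)$,
and $x\in I_{\cA^{**}}$ while $x^\nu\notin\BA$.
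\end{proof}

\subsection{The lattice does not suffice}

\begin{prop}\label{prop: lattice}
There are two embeddings $\cA\subseteq\cH$ and $\cA'\subseteq\cH'$ in $k^{18}$, and
an isomorphism of intersection lattices carrying $\cA$ to $\cA'$, such that
$\BA=I_\cA$ while $B_{\cA',\cH'}$ is not radical.
\end{prop}

\begin{proof}
Take six points in ${\bf P}^2$, no three collinear, such that no three of the $15$
lines joining them meet outside the six points. These conditions are open. They can
be met on a smooth conic, since five of the points exclude only finitely many
positions of the sixth. So they can also be met by six points that lie on no conic.

Let $\ell_1,\dots,\ell_{15}$ define the lines, and introduce new variables
$w_1,\dots,w_{15}$. Let $\cH$ be given by the forms $w_i$ and $\ell_i+w_i$, and let
$\cA$ consist of the six lines of $k^3\times\{0\}$ given by the points. Suppose that
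a set of these forms contains both forms of index $i$ for $i\in D$, and exactly one
for $i\in O$. Then its rank is $|O|+|D|+\operatorname{rank}(\ell_i\mid i\in D)$.
Hence the lattice and the antichain are the same for all our choices of points.

Each hyperplane $w_i=0$ belongs to $\cA^*$. The span of a set of forms $\ell_i+w_i$
contains no further form of $\cH$. Therefore $\BA$ is generated by the $w_i$ and by
the products of sets of lines that cover the six points. If the points lie on no
conic, then four such products generate their ideal, by the proof of
\cite[Proposition 5.1.3]{BPS}. So $\BA=I_\cA$ and $\cA^{**}=\cA$. If they lie on a
conic, then still $\cA^{**}=\cA$. The equation of the conic is then in the radical
of $\BA$ by Theorem \ref{thm: exponent}. It is not in $\BA$, because a cover needs
at least three lines.
\end{proof}

\section{Specht ideals}

In this section we attach a shape to every monomial, and we use it to find bases of
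all sums of Specht ideals.

\subsection{Definitions and motivating examples}

A \emph{shape} is a sequence $\gamma=(\gamma_0,\gamma_1,\dots)$ of nonnegative
integers with sum $n$ such that $\gamma_m\ge\gamma_{m+r}$ for all $m$. Equivalently,
it is a multiset of \emph{columns} $(s,h)$, with \emph{start} $0\le s<r$ and
\emph{height} $h\ge1$. Such a column contributes $1$ to each of
$\gamma_s,\gamma_{s+r},\dots,\gamma_{s+(h-1)r}$. Put
$\Gamma_m(\gamma)=\gamma_0+\dots+\gamma_{m-1}$. For $0\le c<r$ we have
\begin{equation}\label{eq: capacity}
\Gamma_{rj+c}(\gamma)=\sum_{(s,h)}\min\bigl(h,\ j+[s<c]\bigr).
\end{equation}
We write $\delta\le\gamma$ if $\Gamma_m(\delta)\le\Gamma_m(\gamma)$ for all $m$.

Distribute $[n]$ over the columns of $\gamma$, giving a set $C$ of $h$ indices to
the column $(s,h)$. The product of the factors $x_C^s\,\Delta(y_C)$ is a
\emph{Specht polynomial} of shape $\gamma$. These polynomials generate the
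\emph{Specht ideal} $I_\gamma$. For a set $Z$ of shapes, put
$J_Z=\sum_{\gamma\in Z}I_\gamma$.

A shape is \emph{reduced} if all its starts are $0$ or $1$. Its Specht polynomials
are then products of distinct linear forms. Changing all positive starts of $\gamma$
to $1$ gives a reduced shape $\gamma^\circ\ge\gamma$. It has the same numbers
$\Gamma_{rj}$ and $\Gamma_{rj+1}$ as $\gamma$, and is determined by them.

For $a\in k^n$ let $z(a)$ be the number of zero coordinates. Let $\lambda(a)$ be the
partition listing the multiplicities of the nonzero values among
$a_1^r,\dots,a_n^r$, and let $t_j(a)=\lambda_1(a)+\dots+\lambda_j(a)$. We define
$$N(\gamma)=\{a\mid t_j(a)\le\Gamma_{rj}(\gamma)\text{ and }
z(a)+t_j(a)\le\Gamma_{rj+1}(\gamma)\text{ for all }j\ge0\}.$$

\begin{ex}
For $r=2$ every shape is reduced, and a shape
$(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$ is the same as a bipartition
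$(\alpha,\beta)$. The ideals $I_\gamma$ are those of \cite{DMRV}. The order is their
bidominance order, which also occurs in \cite{AH}.
\end{ex}

\begin{ex}
For $r=n=2$ we have $I_{(1,0,1)}+I_{(0,2)}=(x_1^2-x_2^2,\,x_1x_2)$. So, in contrast
with type $A$, a sum of Specht ideals need not be radical.
\end{ex}

\subsection{The shape of a monomial}

Fix distinct real numbers $\eps_1,\dots,\eps_n\in(0,1)$. The \emph{times} of an
exponent vector $d$ are the elements of $\tau(d)=\{d_i+\eps_i\mid i\in[n]\}$. Write
$d\prec d'$ if the least element of the symmetric difference of $\tau(d)$ and
$\tau(d')$ lies in $\tau(d)$. This is a total order, though not a term order. It is
a variant of the descent order used by Carlsson and Chou \cite{CC} for
Garsia--Procesi modules. For $f\neq0$, let $\ini f$ be the least exponent vector
occurring in $f$.

A \emph{window} is an interval $[t,t+r)$ of real numbers. For $m=rj+c$ with
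$0\le c<r$, an \emph{$m$-cover} is the union of $[0,c)$ and $j$ windows. Let
$\Gamma_m(d)$ be the largest number of times of $d$ in an $m$-cover. The first lemma
is a statement of Greene--Kleitman type \cite{GK}.

\begin{lem}\label{lem: shape}
There is a shape $\sh d$ with $\Gamma_m(\sh d)=\Gamma_m(d)$ for all $m$.
\end{lem}

\begin{proof}
The numbers $\Gamma_m=\Gamma_m(d)$ increase weakly from $0$ to $n$. It remains to
show that
$$\Gamma_m+\Gamma_{m+r+1}\le\Gamma_{m+r}+\Gamma_{m+1}.$$
Let $m=rj+c$, and take optimal covers for $m$ and $m+r+1$. By pushing windows to the
right, we may assume that in each cover the windows are disjoint and lie to the
right of the initial interval. Replace the initial interval of the first cover by
the window $[c-r,c)$. If $c<r-1$, replace that of the second by $[c+1-r,c+1)$. If
$c=r-1$, the second cover has an empty initial interval, which we discard.

We now have $2j+3$ windows, and no point lies in three of them. List them by their
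left ends. The list begins with $[c-r,c)$, followed by $[c+1-r,c+1)$ if $c<r-1$. The
windows in odd positions are pairwise disjoint, and so are those in even positions.
On the positive axis the former give an $(m+r)$-cover and the latter an
$(m+1)$-cover. Together they contain as many times, counted with multiplicity, as
the two original covers.
\end{proof}

The next lemma rests on a greedy argument of Gale--Ryser type.

\begin{lem}\label{lem: fill}
If $\sh d\le\gamma$, then some monomial multiple $b$ of a Specht polynomial of shape
$\gamma$ has $\ini b=d$.
\end{lem}

\begin{proof}
We first prove a combinatorial claim. Let $\tau$ be a finite set of real numbers with
least element $\tau_0$. Let integers $h_p\ge0$ with sum $|\tau|$ and real numbers
$s_p\le\tau_0+r$ be given. Assume:
\begin{itemize}
\item[($*$)] if $t\le\tau_0+r$, $j\ge0$, and $X\subseteq\tau$ lies in the union of
$(-\infty,t)$ and $j$ windows, then $|X|\le\sum_p\min(h_p,\,j+[s_p<t])$.
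\end{itemize}
We claim that $\tau$ splits into chains, the $p$-th of which has $h_p$ elements, all
at least $s_p$, with consecutive differences at least $r$.

Apply ($*$) with $j=0$ and $t$ just above $\tau_0$. It shows that some $p$ has
$s_p\le\tau_0$ and $h_p\ge1$. Among these choose $q$ with $h_q$ largest, and put
$\tau_0$ in the $q$-th chain. The new data are $\tau'=\tau\setminus\{\tau_0\}$,
$h'_q=h_q-1$ and $s'_q=\tau_0+r$, with the other values unchanged. By induction it
suffices to verify ($*$) for the new data. Let $X\subseteq\tau'$, $t$ and $j$ be as
in ($*$).

Suppose $t\le\tau_0$. Then $X$ lies in $j$ windows, and we show that
$|X|\le\sum\min(h'_p,j)$. If $h_q>j$, this is the old ($*$) with $t$ very negative.
If $h_q\le j$, then $h_p\le j$ whenever $s_p\le\tau_0$. The old ($*$) for
$X\cup\{\tau_0\}$, with $t$ just above $\tau_0$, then gives
$|X|+1\le\sum\min(h_p,j)=\sum\min(h'_p,j)+1$.

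Suppose $\tau_0<t\le\tau_0+r$. Apply the old ($*$) to $X\cup\{\tau_0\}$. In passing
to the new data, the $q$-th term drops from $\min(h_q,j+1)$ to $\min(h_q-1,j)$, that
is, by exactly one.

Suppose $t>\tau_0+r$. Then all $s'_p<t$. Since $t\le\min\tau'+r$, the set $X$ lies in
$j+1$ windows, and the first case applies. This proves the claim.

Now take $\tau=\tau(d)$ and the columns $(s_p,h_p)$ of $\gamma$. Condition ($*$)
follows from \eqref{eq: capacity} and $\Gamma_m(d)\le\Gamma_m(\gamma)$. Here one uses
$m=rj$ if $t\le0$, $m=rj+\lceil t\rceil$ if $0<t\le r-1$, and $m=r(j+1)$ if $t>r-1$.

Let $i_0,\dots,i_{h-1}$ be the indices in the chain of a column $(s,h)$, with times
$\theta_0<\dots<\theta_{h-1}$. The $\eps_i$ are distinct, so
$\theta_{u+1}-\theta_u>r$. Also $d_{i_u}\ge s+ru$. Multiply the Specht polynomial of
this distribution by all the factors $x_{i_u}^{d_{i_u}-s-ru}$, and call the result
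$b$. The terms of $b$ are indexed by a permutation $w$ of each column, and the time
of $i_u$ in such a term is $\theta_u+r(w(u)-u)$. The identity permutations give
$x^d$. If $u$ is the first position that $w$ moves, then
$i_u,i_{u+1},\dots,i_{h-1}$ all receive times greater than $\theta_u$. Hence
$\ini b=d$.
\end{proof}

For the opposite inequality we need certain ideals. Let $m=rj+c$ with $0\le c<r$.
Let $K,E_1,\dots,E_j$ be disjoint, possibly empty, subsets of $[n]$, with
$K=\emptyset$ if $c=0$. Put
$$\fq=(x_i^c\mid i\in K)+(y_i-y_{i'}\mid i,i'\text{ lie in the same }E_b).$$
Let $\fa(m,M)$ be the intersection of all these ideals with
$|K|+|E_1|+\dots+|E_j|\ge M$. An empty intersection is $S$.

Let $\varphi$ be the ring map that sends $x_i$ to a new variable $u_b$ for
$i\in E_b$, and works modulo the $x_i^c$ with $i\in K$. Two monomials of a pure
polynomial with the same nonzero image are congruent modulo $\fq$. So a pure $f$ lies
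in $\fq$ if and only if $\varphi(f)=0$. For $c\le1$ the map $\varphi$ is restriction
to a linear subspace. In that case $\fq$ is the vanishing ideal of the union of the
images of this subspace under the diagonal elements of $G$.

\begin{lem}\label{lem: obstruct}
\begin{enumerate}
\item[]
\item[(1)] $I_\gamma\subseteq\fa(m,\Gamma_m(\gamma)+1)$ for all $m$.
\item[(2)] If $0\neq f\in\fa(m,M)$, then $\Gamma_m(\ini f)<M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a Specht polynomial, and sets $K,E_1,\dots,E_j$ with more than
$\Gamma_m(\gamma)$ elements in all. By \eqref{eq: capacity}, the set $C$ of some
column $(s,h)$ contains more than $j+[s<c]$ of these elements. So $C$ has two
elements in one $E_b$, or two in $K$, or else $s\ge c$ and $C$ meets $K$. In each
case $x_C^s\Delta(y_C)\in\fq$.

(2) We may assume that $f$ is pure. Let $d=\ini f$, and suppose that an $m$-cover
contains at least $M$ times of $d$. We may take its parts to be disjoint. Let $K$ be
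the set of indices with time in $[0,c)$, and $E_b$ the set of those with time in the
$b$-th window. Then $\varphi(x^d)\ne0$ but $\varphi(f)=0$. So another monomial $x^e$
of $f$ has the same image as $x^d$.

The vectors $d$ and $e$ are congruent modulo $r$, agree outside the $E_b$, and have
the same sum on each $E_b$. Since $d\prec e$, the least element of the symmetric
difference of their times is some $d_i+\eps_i$, with $e_i>d_i$ and $i\in E_b$. Then
some $i'\in E_b$ has $e_{i'}\le d_{i'}-r$. The times of $d$ at $i$ and $i'$ lie in
one window, so $e_{i'}+\eps_{i'}<d_i+\eps_i$. This contradicts the choice of $i$.
\end{proof}

\subsection{A common basis}

By Lemma \ref{lem: fill} we can choose for each $d$ a monomial multiple $b_d$ of a
Specht polynomial of shape $\sh d$ with $\ini b_d=d$. The $b_d$ are pure, and by
triangularity in each degree they form a basis of $S$.

\begin{thm}\label{thm: basis}
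Let $\gamma$ be a shape, and let $Z$ and $Z'$ be lower sets of shapes.
\begin{enumerate}
\item[(1)] $I_\gamma=\bigcap_m\fa(m,\Gamma_m(\gamma)+1)$.
\item[(2)] The $b_d$ with $\sh d\in Z$ form a basis of $J_Z$. In particular,
$J_Z\cap J_{Z'}=J_{Z\cap Z'}$. Moreover, $I_\gamma\subseteq J_Z$ if and only if
$\gamma\in Z$.
\item[(3)] The zero set of $I_\gamma$ is $k^n\setminus N(\gamma)$, and its vanishing
ideal is $I_{\gamma^\circ}$. The ideal $I_\gamma$ is radical if and only if $\gamma$
is reduced. In particular, all Specht ideals of type $B$ are radical.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The intersection contains $I_\gamma$ by Lemma \ref{lem: obstruct}(1). If
$f\neq0$ is a homogeneous element of it, then $\sh(\ini f)\le\gamma$ by Lemma
\ref{lem: obstruct}(2). By Lemma \ref{lem: fill} we can cancel the initial term of
$f$ with an element of $I_\gamma$. There are finitely many monomials in each degree,
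so repeating this step shows that $f\in I_\gamma$.

(2) By (1), $\delta\le\gamma$ implies $I_\delta\subseteq I_\gamma$. Thus
$b_d\in I_\gamma$ whenever $\sh d\le\gamma$, and the reduction just used shows that
these $b_d$ span $I_\gamma$. Summing over $\gamma\in Z$ gives the first assertion.
It follows that $\sh(\ini f)\in Z$ for every nonzero $f\in J_Z$. If $f$ is a Specht
polynomial of shape $\gamma$, then $\ini f$ has $\Gamma_m(\gamma)$ times in the
$m$-cover $[0,m)$. So $\sh(\ini f)\ge\gamma$, which gives the last assertion.

(3) A point outside $N(\gamma)$ is a zero of one of the ideals $\fq$ in (1), with
$c\le1$. Conversely, let $a\in N(\gamma)$ be a zero of an ideal $\fq$ belonging to
$m=rj+c$. If $c\ge1$, the sets $K,E_1,\dots,E_j$ have at most $z(a)+t_j(a)$ elements
in all. If $c=0$ and $j\geq1$, they have at most
$\max(t_j(a),\,z(a)+t_{j-1}(a))$. Both bounds are at most $\Gamma_m(\gamma)$, so this
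$\fq$ does not occur in (1). This determines the zero set.

Let $\gamma$ be reduced and $c\ge2$. Then
$\Gamma_{rj+c}(\gamma)=\Gamma_{r(j+1)}(\gamma)$. Also
$\fa(r(j+1),M)\subseteq\fa(rj+c,M)$, as one sees by treating $K$ as a further set
$E_{j+1}$. So only ideals $\fq$ with $c\le1$ are needed in (1), and $I_\gamma$ is the
vanishing ideal of its zero set. For a general shape, $N(\gamma)=N(\gamma^\circ)$,
and $I_\gamma$ contains a power of each generator of $I_{\gamma^\circ}$. By (2) the
two ideals are equal only if $\gamma=\gamma^\circ$.
\end{proof}

For $r=2$ in characteristic zero, the intersection property in (2) is closely related
to the filtrations that Kato \cite{Ka} obtains from the exotic nilpotent cone.

The freedom in the choice of the $\eps_i$ lets us pass from $S$ to
$k[y_1,\dots,y_n]$.

\begin{lem}\label{lem: shift}
Let $Z$ be a lower set of shapes such that $\delta\in Z$ implies
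$\delta^\circ\in Z$. Let $\rho\in\{0,\dots,r-1\}^n$ have support $T$. If
$y_Tg(y)\in J_Z$, then $x^\rho g(y)\in J_Z$.
\end{lem}

\begin{proof}
Assume that $g$ is homogeneous and nonzero. For an integer $q\ge0$ define
$$\psi(rq+t)=\begin{cases}rq+(1+t)/2&\text{if }0\le t<1,\\
r(q+1)+t/(2r)&\text{if }1\le t<r.\end{cases}$$
The map $\psi$ is strictly increasing and commutes with translation by $r$, and
$\psi(t)<1$ exactly when $t<1$. Put $\eps'_i=(1+\eps_i)/2$ for $i\notin T$ and
$\eps'_i=(\rho_i+\eps_i)/(2r)$ for $i\in T$. Then $\psi$ carries the $\eps$-times of
a monomial $x^\rho y^v$ to the $\eps'$-times of $y_Ty^v$. It preserves the order
$\prec$, and it preserves the property that a finite set lies in a window.

Let $d$ be the initial exponent of $x^\rho g$ for $\eps$, and $d'$ that of $y_Tg$ for
$\eps'$. By the above, $d$ and $d'$ have the same numbers $\Gamma_{rj}$ and
$\Gamma_{rj+1}$. Theorem \ref{thm: basis}(2), applied with $\eps'$, gives
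$\sh d'\in Z$. Hence $\sh d\le(\sh d)^\circ=(\sh d')^\circ\in Z$. So
$b_d=x^\rho g_1(y)$ lies in $J_Z$, and so does its multiple $y_Tg_1$. Subtract a
scalar multiple of $g_1$ from $g$ to cancel the initial term, and repeat.
\end{proof}

\section{Blockers in reflection arrangements}

In this section we prove the main theorem and illustrate it. We say that a shape
$\delta$ \emph{avoids} a set $V\subseteq k^n$ if $N(\delta)\cap V=\emptyset$. By
Theorem \ref{thm: basis}(3), this means that $I_\delta\subseteq I(V)$. The shapes
avoiding $V$ form a lower set $Z(V)$, which is closed under
$\delta\mapsto\delta^\circ$.

\subsection{Arrangements that come from type $A$}

For $L\ge0$ and $a\in k^n$, let $\pi_L(a)$ be the partition of $n+L$ that lists the
multiplicities in the sequence $a_1^r,\dots,a_n^r,0,\dots,0$, with $L$ added zeros. A
\emph{pinned set} is a set of the form $\{a\mid\pi_L(a)\in\cF\}$, where $\cF$ is an
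upper set of partitions of $n+L$.

Distribute the $n+L$ symbols $y_1,\dots,y_n,0,\dots,0$ into columns, with no two
zeros in one column. We call the product of the Vandermonde determinants of the
columns a \emph{pinned polynomial}. Its \emph{type} is the partition conjugate to the
list of column sizes.

For $L=0$ the next lemma is the theorem of Haiman and Woo, and our proof is the one
given in \cite{MOY}. Tableaux with a repeated entry are treated by Ren and Yanagawa
\cite{RY}.

\begin{lem}\label{lem: pinned}
Let $\cF$ be an upper set of partitions of $n+L$. Consider the set of $v\in k^n$ such
that the multiplicities in $v_1,\dots,v_n,0,\dots,0$ form a partition in $\cF$. Its
vanishing ideal in $k[y_1,\dots,y_n]$ is generated by the pinned polynomials whose
type is not in $\cF$.
\end{lem}

\begin{proof}
If a pinned polynomial of type $\nu$ is nonzero at $v$, then each column has distinct
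entries, so the partition of $v$ is at most $\nu$. Hence the stated polynomials lie in
the ideal. We show by induction on $n$ that they form a Gr\"obner basis for the
lexicographic order with $y_n>\dots>y_1$. For $n=0$ the ideal is nonzero only if
$(L)\notin\cF$, and then $1$ is one of the stated polynomials.

Let $\nu+\langle j\rangle$ be obtained by adding $1$ to $\nu_j$ and sorting. Then
$\nu+\langle i\rangle\ge\nu+\langle j\rangle$ for $i\le j$, and
$\cF_j=\{\nu\mid\nu+\langle j\rangle\in\cF\}$ is an upper set \cite[\S3]{MOY}. Let
$f$ be in the ideal, of degree $j-1$ in $y_n$, with leading coefficient $g$. Suppose
that the partition of $v'\in k^{n-1}$, with the $L$ zeros added, lies in $\cF_j$.
Then $f(v',y_n)$ has at least $j$ roots: the $j$ most frequent values, or all of $k$
if there are fewer than $j$ values. So $g(v')=0$.

By induction, the leading monomial of $g$ is divisible by that of a pinned polynomial
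of some type $\nu\notin\cF_j$. Add $y_n$ to its $(\nu_j+1)$-st longest column, which
may be empty and has at most $j-1$ entries. The result has type
$\nu+\langle j\rangle\notin\cF$, and its leading monomial divides that of $f$.
\end{proof}

\begin{prop}\label{prop: union}
If $V$ is a union of pinned sets, then $I(V)=J_{Z(V)}$.
\end{prop}

\begin{proof}
There are only finitely many lower sets, so by Theorem \ref{thm: basis}(2) we may
assume that $V$ is a single pinned set. Let $x^\rho g(y)\in I(V)$ be pure, and let $T$
be the support of $\rho$. Then $y_Tg(y)$ vanishes on $V$. The $r$-th powers form an
infinite subset of $k$, so $y_Tg$, as a polynomial in $y$, vanishes on the whole
arrangement of Lemma \ref{lem: pinned}. It is therefore a combination of pinned
polynomials that vanish on $V$.

A column consisting of a zero and the $y_i$, $i\in C$, contributes
$\pm x_C^{r-1}\cdot x_C\Delta(y_C)$. Thus each pinned polynomial is a multiple of a
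Specht polynomial with the same zero set. Since $V$ is symmetric, the shape of that
Specht polynomial avoids $V$. So $y_Tg\in J_{Z(V)}$, and Lemma \ref{lem: shift} gives
$x^\rho g\in J_{Z(V)}$.
\end{proof}

\subsection{The main theorem}

Let $\cH^0$ consist of the hyperplanes $x_i=\zeta x_j$, for $i\neq j$ and
$\zeta^r=1$. Let $\cH^1$ consist of these and the coordinate hyperplanes. They are
the reflection arrangements of $G(r,r,n)$ and $G(r,1,n)$. For $r=2$ they have types
$D_n$ and $B_n$.

A flat $X$ of $\cH^e$ is given by a set $K$ of coordinates that vanish, a partition of
$[n]\setminus K$ into blocks $E$, and roots of unity $\eta_i$ such that $\eta_ix_i$ is
constant on each block. Up to a scalar,
$$Q_X=x_K^e\,\Delta(y_K)\prod_E\Delta(\eta_ix_i\mid i\in E).$$

\begin{defin}
The \emph{shape} $\gamma(X)$ of the flat $X$ is given by
$$\gamma(X)_m=\#\{E\mid\,|E|>m\}+\bigl[\,m\in\{e+ru\mid0\le u<|K|\}\,\bigr].$$
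\end{defin}

\begin{thm}\label{thm: main}
Let $\cC$ be a nonempty set of flats of $\cH=\cH^e$. Assume that $\cC$ is invariant
under $G(r,1,n)$, or that $\cH$ has type $D_n$ and $\cC$ is invariant under its Weyl
group. Let $J=(Q_X\mid X\in\cC)$ and $V=V(J)$.
\begin{enumerate}
\item[(1)] $I(V)$ is generated by $J$ and the Specht polynomials of the reduced shapes
that avoid $V$. If $\cC$ is $G(r,1,n)$-invariant, these Specht polynomials suffice.
\item[(2)] $J=I(V)$ if and only if every reduced shape $\delta$ that avoids $V$
satisfies $\delta\le\gamma(X)$ for some $X\in\cC$.
\end{enumerate}
In particular, let $\cA$ be an invariant arrangement and take $\cC=\cA^*$. Then
$I_{\cA^{**}}$ is generated by products of linear forms, and (2) is a criterion for
the equality $\BA=I_{\cA^{**}}$.
\end{thm}

We first prove this for $G$-invariant $\cC$. The other case is in \S\ref{sec: D}.

\begin{lem}\label{lem: orbit}
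The $G$-orbit of $Q_X$ generates $I_{\gamma(X)}$.
\end{lem}

\begin{proof}
Expand the Vandermonde determinant of each block by Laplace's rule, grouping the rows
according to the residue of the exponent modulo $r$. This writes $Q_X$ as a
combination, with nonzero coefficients, of Specht polynomials of shape $\gamma(X)$.
Their exponents lie in distinct classes modulo $r$, so each of them is in the span of
the orbit. Finally, $G$ permutes the Specht polynomials of a given shape transitively,
up to scalars.
\end{proof}

The next lemma is the point at which the shapes of flats differ from general shapes.
Its content is that $L$ depends on the point but not on the flat.

\begin{lem}\label{lem: key}
Let $a\in k^n$ and $z=z(a)$. Put $L=(r-1)z$ if $e=1$, and $L=(r-1)\max(z-1,0)$ if
$e=0$. Let $X$ be a flat of $\cH^e$. If $a'\in N(\gamma(X))$ and
$\pi_L(a)\le\pi_L(a')$, then $a\in N(\gamma(X))$.
\end{lem}

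\begin{proof}
Write $\gamma=\gamma(X)$, $\Gamma_m=\Gamma_m(\gamma)$ and $t_j=t_j(a)$. For $j\ge1$
put
$$\alpha_j=\gamma_{r(j-1)},\qquad\beta_j=\gamma_{r(j-1)+1}+\dots+\gamma_{rj-1}.$$
The $\beta_j$ decrease weakly. So do the numbers $\#\{E\mid\,|E|>m\}$, and therefore
\begin{equation}\label{eq: interlace}
(r-1)(\alpha_{j+1}-1+e)\ \le\ \beta_j\ \le\ (r-1)\alpha_j+e.
\end{equation}

The $j$-th partial sum of $\pi_L(a)$ is $\max(t_j,\,z+L+t_{j-1})$. By hypothesis it is
at most the corresponding sum for $a'$, and so at most
$$\max(\Gamma_{rj},\ \Gamma_{r(j-1)+1}+L)=\Gamma_{r(j-1)+1}+\max(\beta_j,L).$$
Hence
$$\beta_j\ge L\ \Rightarrow\ t_j\le\Gamma_{rj},\qquad
\beta_j\le L\ \Rightarrow\ z+t_{j-1}\le\Gamma_{r(j-1)+1}.$$
If $z=0$, then $L=0$, and the first implication already gives $a\in N(\gamma)$. Let
$z\ge1$. Two families of inequalities remain.

If $\beta_j<L$, then $\alpha_{j+1}\le z$ by \eqref{eq: interlace}. Also
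$\beta_{j+1}\le L$, so $z+t_j\le\Gamma_{rj+1}=\Gamma_{rj}+\alpha_{j+1}$. Thus
$t_j\le\Gamma_{rj}$.

If $\beta_j>L$, then $\alpha_j\ge z$ by \eqref{eq: interlace}. Also
$t_{j-1}\le\Gamma_{r(j-1)}$, because $j=1$ or $\beta_{j-1}\ge L$. Thus
$z+t_{j-1}\le\Gamma_{r(j-1)+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} for $G$-invariant $\cC$]
By Lemma \ref{lem: orbit} and Theorem \ref{thm: basis}, we have $J=J_Z$, where $Z$ is
the lower set generated by the shapes $\gamma(X)$, $X\in\cC$. Moreover,
\begin{equation}\label{eq: V}
V=k^n\setminus\bigcup_{X\in\cC}N(\gamma(X)).
\end{equation}
Let $a\in V$, and choose $L$ as in Lemma \ref{lem: key}. By that lemma, the pinned set
$\{a'\mid\pi_L(a')\ge\pi_L(a)\}$ is contained in $V$. Thus $V$ is a union of pinned
sets, and $I(V)=J_{Z(V)}$ by Proposition \ref{prop: union}. The maximal elements of
$Z(V)$ are reduced, which proves (1). By Theorem \ref{thm: basis}(2), $J=I(V)$ if and
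only if $Z(V)\subseteq Z$. This is (2).
\end{proof}

By \eqref{eq: V}, the criterion says: if $N(\delta)$ is covered by the sets
$N(\gamma(X))$, then $\delta$ lies below one of the $\gamma(X)$. This is a finite
statement about the pairs $(z,\lambda)$, and it does not depend on the field.

\subsection{Type $D$}\label{sec: D}

Here $r=2$ and $e=0$. Let $W$ be the Weyl group of type $D_n$, and let $\sigma$ change
the sign of $x_1$. For a shape $\gamma=(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$, let
$\bar\gamma$ be the partition $(\alpha_1+\beta_1,\alpha_2+\beta_2,\dots)$. Note that
$\pi_0(a)\le\bar\gamma$ for all $a\in N(\gamma)$.

For a flat $X$, let $J_X$ be generated by the $W$-orbit of $Q_X$, and let $N_X$ be the
complement of its zero set. By Lemma \ref{lem: orbit},
$J_X+J_{\sigma X}=I_{\gamma(X)}$. Call $X$ \emph{even} if $K=\emptyset$ and all blocks
have even size. Any other flat is fixed by an odd number of sign changes, and then
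$J_X=I_{\gamma(X)}$.

Let $X$ be even and $\gamma=\gamma(X)$, so that $\alpha_j=\beta_j$ for all $j$. The
$W$-orbit of $X$ is determined by the block sizes and the sign $\prod\eta_i$. Put
$$Y_\gamma=\{a\mid z(a)=0,\ \lambda(a)=\bar\gamma\}\subseteq N(\gamma).$$
For $a\in Y_\gamma$ let $v_1,v_2,\dots$ be the distinct values of the $a_i^2$, with
$v_b$ occurring $2\alpha_b$ times, and put $\omega(a)=\prod v_b^{\alpha_b}$. Then
$a_1\cdots a_n=\pm\omega(a)$. The sign divides $Y_\gamma$ into two halves, which
$\sigma$ interchanges.

\begin{lem}\label{lem: even}
Let $X$ be even and $\gamma=\gamma(X)$.
\begin{enumerate}
\item[(1)] If $\delta\le\gamma$ and $\bar\delta\ne\bar\gamma$, then
$I_\delta\subseteq J_X$.
\item[(2)] $N_X$ is obtained from $N(\gamma)$ by removing one half of $Y_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $j$ a corner if $\alpha_j>\alpha_{j+1}$, that is, if $X$ has a block $E$ of size
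$2j$. Let $\gamma^{(j)}$ arise from $\gamma$ by replacing two columns $(0,j)$ and
$(1,j)$ with $(0,j+1)$ and $(1,j-1)$. This lowers $\Gamma_{2j}$ by one and changes no
other partial sum. We claim that $I_{\gamma^{(j)}}\subseteq J_X$.

Let $\mathfrak b$ be generated by the images of $\Delta(\eta_ix_i\mid i\in E)$ under
permutations and even sign changes of $E$. Decompose the Laplace expansion into
eigenvectors for the even sign changes. This shows that, for a fixed sign $\kappa$,
the ideal $\mathfrak b$ contains
$$(x_T+\kappa\,x_{E\setminus T})\,\Delta(y_T)\,\Delta(y_{E\setminus T})$$
for all $T\subseteq E$ with $|T|=j$. Split $E$ into sets $C$ and $C'$ of sizes $j+1$
and $j-1$. For $i\in C$, take $T=C'\cup\{i\}$ and multiply by $x_i$. We find that
$\mathfrak b$ contains
$$\Delta(y_{C'})\,(x_{C'}y_i+\kappa\,x_C)\prod_{l\in C'}(y_i-y_l)\cdot
\Delta(y_{C\setminus\{i\}}).$$
The alternating sum over $i\in C$ of $p(y_i)\Delta(y_{C\setminus\{i\}})$ is
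$\pm\Delta(y_C)$ if $p$ is monic of degree $j$, and it is $0$ if $p$ has smaller
degree. Hence $P=x_{C'}\Delta(y_{C'})\Delta(y_C)$ lies in $\mathfrak b$.

This holds for both values of $\prod_{i\in E}\eta_i$. So $J_X$ contains the product of
$P$ with the Vandermonde determinants of the other blocks, for every choice of signs
on those blocks. As in Lemma \ref{lem: orbit}, it therefore contains a Specht
polynomial of shape $\gamma^{(j)}$. Since $J_X$ is symmetric, the claim follows.

The partial sums of a partition are concave, and those of $\bar\gamma$ are linear
between corners. So if the partial sums of a partition are at most those of
$\bar\gamma$, with equality at all corners, then the partition is $\bar\gamma$.
Applied to $\bar\delta$, this shows that $\delta\le\gamma^{(j)}$ for some corner $j$,
and (1) follows. Applied to $\lambda(a)$, it shows that each
$a\in N(\gamma)\setminus Y_\gamma$ lies in some $N(\gamma^{(j)})$, and hence in $N_X$.

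Finally, let $a\in Y_\gamma$ and $Q_X(a)\ne0$. Each block has at most two indices with
$a_i^2=v_b$. For each $j$, the number of indices with $a_i^2\in\{v_1,\dots,v_j\}$ is
$\sum_E\min(2j,|E|)$. So a block of size $2j$ has exactly two indices with
$a_i^2=v_b$ for each $b\le j$, and at these two the numbers $\eta_ia_i$ are opposite.
Hence $\prod\eta_ia_i=(-1)^{n/2}\omega(a)$. The same applies to every flat in the
orbit of $X$. Thus $N_X$ meets only one half of $Y_\gamma$, and $N_{\sigma X}$ meets
only the other. Their union is $N(\gamma)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} for $W$-invariant $\cC$]
(1) The set $V_0=V\cap\sigma V$ is the complement of the union of the $N(\gamma(X))$,
$X\in\cC$. By the case already proved, it is a union of pinned sets.

Call $\gamma$ \emph{split} if $\gamma=\gamma(X)$ for an even $X\in\cC$ and $Y_\gamma$
meets $V$. By Lemma \ref{lem: even}(2), a split shape $\gamma$ has the following
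property:
\begin{equation}\label{eq: split}
Y_\gamma\cap N(\gamma(X'))=\emptyset\quad\text{for all }X'\in\cC\text{ with }
\gamma(X')\ne\gamma.
\end{equation}
Indeed, otherwise all of $Y_\gamma$ would lie in $N_{X'}$. The same lemma shows that
one half $Y_\gamma^-$ lies in $V$, that the other half $Y_\gamma^+$ lies in $N_X$, and
that $V$ is the union of $V_0$ and the sets $Y^-_\gamma$.

Let $\gamma$ be split, and let $P_\gamma$ be the pinned set
$\{a\mid\pi_0(a)\ge\bar\gamma\}$. Suppose that $\pi_0(a)>\bar\gamma$ and
$a\in N(\gamma')$ with $\gamma'=\gamma(X')$ and $X'\in\cC$. Then
$\bar\gamma<\bar\gamma'$, so $Y_\gamma\subseteq N(\gamma')$, contrary to
\eqref{eq: split}. Hence all points with $\pi_0(a)>\bar\gamma$ lie in $V_0$. The points
with $\pi_0(a)=\bar\gamma$ lie in the closure of $Y_\gamma$. Therefore
$$U=V\cup\sigma V=V_0\cup\bigcup_{\gamma\text{ split}}P_\gamma$$
is a union of pinned sets, and $I(U)=J_{Z(U)}=J_{Z(V)}$. It remains to prove that
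$I(V)=J+I(U)$.

The ideal $I(V)$ is stable under even sign changes. So it is spanned by polynomials
$f=x_Tg(y)+x_{T'}g'(y)$ with $T'=[n]\setminus T$. Fix such an $f$ and a split shape
$\gamma=\gamma(X)$. We shall find $f_\gamma\in J_X$ that agrees with $f$ on
$Y_\gamma^+$. By \eqref{eq: split}, $f_\gamma$ vanishes on $Y_{\gamma'}$ for every
other split shape $\gamma'$. So $f-\sum_\gamma f_\gamma$ vanishes on $U$, as required.

Since $f$ vanishes on $Y^-_\gamma=\sigma Y_\gamma^+$, we have $x_Tg=x_{T'}g'$ on
$Y_\gamma^+$. Thus $f=2x_Tg$ on $Y_\gamma^+$. Multiplying by $x_T$ gives
$y_Tg=\pm\omega g'$ on $Y_\gamma^+$, with a fixed sign. Both sides depend only on the
squares of the coordinates, so this holds on all of $Y_\gamma$.

Both summands of $f$ vanish on the $\sigma$-stable set
$\{\pi_0>\bar\gamma\}\subseteq V_0$. Points without zero coordinates are dense in this
set, so $g$ and $g'$ vanish on it. By Lemma \ref{lem: pinned} with $L=0$, the
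polynomial $g'$ is a combination of pinned polynomials $F$ of types
$\nu\not>\bar\gamma$. Those with $\nu\neq\bar\gamma$ vanish on $Y_\gamma$.

Let $F$ have type $\bar\gamma$, and order its columns by decreasing size. At a point of
$Y_\gamma$ where $F\ne0$, the value $v_b$ occurs exactly in the first $2\alpha_b$
columns. So $\omega F=y_RF$ on $Y_\gamma$, where $R$ is the union of the columns in
even positions. Now $x_RF$ is a Specht polynomial of shape $\gamma$. Hence $y_Tg$
agrees on $Y_\gamma$ with an element of $I_\gamma$. The difference also vanishes on
$\{\pi_0>\bar\gamma\}$, and so on $P_\gamma$. Thus $y_Tg\in I(P_\gamma)+I_\gamma$.

By Proposition \ref{prop: union}, this last ideal is $J_Z$ for a lower set $Z$. Lemma
\ref{lem: shift} now gives
$$x_Tg\in I(P_\gamma)+J_{\sigma X}+J_X.$$
The first two summands vanish on $Y^+_\gamma$, so $f_\gamma$ exists.

(2) If $J=I(V)$ and $\delta$ avoids $V$, then
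$I_\delta\subseteq J\subseteq\sum_{X\in\cC}I_{\gamma(X)}$. So $\delta\le\gamma(X)$ for
some $X\in\cC$, by Theorem \ref{thm: basis}(2).

Conversely, let $\delta$ avoid $V$, and let $\delta\le\gamma=\gamma(X)$ with
$X\in\cC$. Choose $X$ so that $\gamma$ is maximal. By (1) it suffices to show that
$I_\delta\subseteq J$. This is clear if $X$ is not even, and it follows from Lemma
\ref{lem: even}(1) if $\bar\delta\neq\bar\gamma$. In the remaining case
$Y_\gamma\subseteq N(\delta)$, so $Y_\gamma$ misses $V$. The half of $Y_\gamma$ outside
$N_X$ therefore meets $N_{X'}$ for some $X'\in\cC$.

Put $\gamma'=\gamma(X')$. Then $\Gamma_{2j}(\gamma)\le\Gamma_{2j}(\gamma')$ for all
$j$. By \eqref{eq: interlace}, each odd partial sum of $\gamma'$ is at least the mean
of its two neighbours, while for $\gamma$ it is equal to that mean. So
$\gamma\le\gamma'$, and $\gamma'=\gamma$ by maximality. Then either
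$J_{X'}=I_\gamma$, or $X'$ lies in the orbit of $\sigma X$. In both cases
$I_\delta\subseteq I_\gamma\subseteq J$.
\end{proof}

\subsection{Examples}

The theorems of \cite{LL} and \cite{Lo} describe ideals generated by products $Q_X$ in
the braid arrangement. In types $B$ and $D$, every single orbit of flats gives a
theorem of this kind.

\begin{cor}\label{cor: orbit}
Let $\cC$ be an orbit of flats under the Weyl group of type $B_n$ or $D_n$, and let
$\cA=\cC^*$. Then
$$I_\cA=\BA=(Q_X\mid X\in\cC).$$
\end{cor}

\begin{proof}
Let $J=(Q_X\mid X\in\cC)$, so that $V(J)=V_\cA$ by \eqref{eq: zeros}. Let $\gamma$ be
the common shape of the flats in $\cC$. If $\delta$ avoids $V_\cA$, then
$N(\delta)\subseteq N(\gamma)$. By Theorem \ref{thm: basis}, this gives
$I_\delta\subseteq I_\gamma$ and $\delta\le\gamma$. So $J=I_\cA$ by Theorem
\ref{thm: main}. Each $X\in\cC$ is contained in a member of $\cC^{**}=\cA^*$, and hence
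$J\subseteq\BA\subseteq I_\cA$.
\end{proof}

For a union of orbits the criterion can fail, so the Specht polynomials in Theorem
\ref{thm: main}(1) are really needed.

\begin{ex}\label{ex: eight}
Let $\cH$ have type $B_8$ or $D_8$. Let $\cC$ consist of all flats with $K=\emptyset$
and block sizes $(4,2,2)$ or $(5,1,1,1)$. Their shapes are $\gamma'=(3,3,1,1)$ and
$\gamma''=(4,1,1,1,1)$. Put $\cA=\cC^*$. Then $\cA^{**}=\cA$, and $V_\cA$ is the
complement of $N(\gamma')\cup N(\gamma'')$.

Let $\delta=(4,2,0,2)$. A point of $N(\delta)$ has $z\le4$ and $z+t_1\le6$. It lies in
$N(\gamma')$ if $z\le3$, and in $N(\gamma'')$ if $z=4$. So $\delta$ avoids $V_\cA$.

Suppose that $\delta\le\gamma(X)$ for a flat $X$. Then $\gamma(X)$ has $\Gamma_1\ge4$,
$\Gamma_2\ge6$ and $\Gamma_4=8$. Since $\beta_2\le\alpha_2+1$ by \eqref{eq: interlace},
it also has $\Gamma_3\ge7$. So $N(\gamma(X))$ contains the point
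$(0,0,0,0,1,1,1,u)$, where $u^2\ne0,1$. This point lies in $V_\cA$, and therefore
$X\notin\cA^*$. By Theorem \ref{thm: basis}(2), the Specht polynomial
$$x_1x_2x_3x_4\,(x_1^2-x_2^2)(x_3^2-x_4^2)$$
lies in $I_\cA$ but not in $\BA$. Thus $\cA$ is an invariant blocker in a Weyl
arrangement whose blocker ideal is not radical. Its vanishing ideal is nevertheless
generated by products of linear forms.
\end{ex}

\end{document}
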